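\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Lw}{\mathcal L^\omega}
\newcommand{\uL}{\underline L}
\newcommand{\ee}{\mathrm e}
\newcommand{\dt}{\,\mathrm dt}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Oscillation decay by entropy and the RCM]{A short entropy proof of oscillation decay for non-uniformly parabolic equations, with an application to the random conductance model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the oscillation decay of Bella and Sch\"affner for parabolic finite-difference equations on $\Z^d$ with conductances $\omega\in L^p$, $\omega^{-1}\in L^q$, in their full range $p>1$, $q>\frac d2$, $\frac1p+\frac1q<\frac2{d-1}$. The proof needs no Moser or De Giorgi iteration. Instead, the heat flux out of a box is bounded by the entropy production of the killed heat kernel. The quenched local limit theorem follows under the same conditions.
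\end{abstract}

\maketitle

\section{Introduction}

This note concerns the discrete version of the equation
\[
\partial_tu-\nabla\cdot \omega\nabla u=0
\]
when only an $L^p$-norm of $\omega$ and an $L^q$-norm of $\omega^{-1}$ are controlled. Bella and Sch\"affner \cite{BS22} proved that solutions satisfy an oscillation decay if $p>1$, $q>\frac d2$ and $\frac1p+\frac1q<\frac2{d-1}$. We give new proofs of the two main results of that paper.
\begin{enumerate}
\item[(A)] (deterministic part) The oscillation decay \cite[Theorem~1]{BS22} is derived from the classical Sobolev inequality, with no iteration of any kind.
\item[(B)] (random part) The local limit theorem \cite[Theorem~4]{BS22} is derived from the estimates in (A) and, as in \cite{BS22}, the quenched invariance principle.
\end{enumerate}

\subsection{Setting and main deterministic regularity result}

Let $d\ge2$ and let $\mathbb B^d$ be the set of nonoriented nearest-neighbor bonds of $\Z^d$. To conductances $\omega\in\Omega:=(0,\infty)^{\mathbb B^d}$ we associate the operator
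\[
(\Lw u)(x):=\sum_{y:\,|y-x|=1}\omega(\{x,y\})(u(y)-u(x)).
\]
Throughout, the exponents $p$ and $q$ are fixed and satisfy
\begin{equation}\label{eq:pq}
p\in(1,\infty],\qquad q\in(\tfrac d2,\infty],\qquad \frac1p+\frac1q<\frac2{d-1}.
\end{equation}
With the notation of Section~\ref{sec:notation}, we measure the ellipticity on a finite set $S$ by
\[
\Lambda(S):=1+\|\omega\|_{\uL^p(S)}+\|\omega^{-1}\|_{\uL^q(S)}.
\]

\begin{theorem}[Parabolic oscillation decay]\label{T:osc}
Assume \eqref{eq:pq}. There is $c=c(d,p,q)\in[1,\infty)$ with the following property. Let $\omega\in\Omega$, $t_0\in\R$, $x_0\in\Z^d$, $n\ge4d$, and let $u$ solve
\[
\partial_tu-\Lw u=0\quad\text{in}\quad Q(n):=[t_0-n^2,t_0]\times B(x_0,n).
\]
Then, with $\Lambda=\Lambda(B(x_0,n))$,
\[
\osc(u,Q(\tfrac12n))\le\bigl(1-\exp(-c\Lambda^c)\bigr)\osc(u,Q(n)).
\]
\end{theorem}

Since $Q(\frac18n)\subset Q(\frac12n)$, this contains \cite[Theorem~1]{BS22}, with $N(d)=4d$ and the continuous increasing function $\theta_{\rm P}(\alpha,\beta)=1-\exp(-c(1+\alpha+\beta)^c)$.

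\begin{remark}[Earlier proofs]
For $\frac1p+\frac1q<\frac2d$, oscillation decay was obtained in \cite{ACS21,AT21}. In the range \eqref{eq:pq} the only proof we know is that of \cite{BS22}; the recent coarse-grained theory \cite{AAKT26} reaches the threshold $\frac2{d-1}$ but treats elliptic equations. The proof in \cite{BS22} first establishes local boundedness. This takes cut-off functions optimized for each power of the solution, a space-time interpolation, and three successive iterations, each stopped at the lattice scale. A measure propagation lemma and a weak Harnack inequality then give the result.
\end{remark}

\begin{remark}[The present proof]
We bypass local boundedness. We only use that the random walk killed on the boundary of a box has a bounded density, and that it is unlikely to be killed early (Lemma~\ref{L:killed}). The first fact follows from Nash's argument and needs only $q>\frac d2$. For the second, the condition $\frac1p+\frac1q<\frac2{d-1}$ lets us bound the flux through a typical sphere by a power \emph{less than one} of the entropy production. The entropy blows up at most logarithmically as $t\downarrow0$, however poor the exponent in the density bound is, so the flux is integrable in time. One energy estimate for $\log u$ then finishes the proof. The case $d=2$ and infinite exponents need no separate treatment.

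The ingredients have well-known origins. Reaching $\frac2{d-1}$ through the Sobolev inequality on spheres is the idea of Bella and Sch\"affner \cite{BS20,BS21,BS22}. The density bound and the control of displacement by entropy are due to Nash \cite{Nash58}; see \cite{Bass02}, and \cite{Barlow04,BD10} for random walks. Lemma~\ref{L:cutoff} resembles the cut-off Sobolev inequalities of \cite{AB15}. Killed kernels and exit probabilities are a standard means of localization, see e.g.\ \cite{GK17}, and the logarithmic estimate goes back to \cite{Nash58,Moser60}. What we add is the observation that Nash's entropy argument can be run on spheres, and that this replaces all the iterations.
\end{remark}

\subsection{Local limit theorem}

Let $X$ be the continuous-time Markov chain with generator $\Lw$ (the variable speed random walk). We write $\mathbf P^\omega_x$ for its law when started at $x$, and $p^\omega_t(x,y):=\mathbf P_x^\omega[X_t=y]$. Now let $\omega$ be random, with law $\mathbb P$ on $\Omega$.

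\begin{assumption}\label{ass}
The law $\mathbb P$ is stationary and ergodic under the translations of $\Z^d$. For some $p,q$ as in \eqref{eq:pq} and all $\ee\in\mathbb B^d$, we have $\omega(\ee)\in L^p(\mathbb P)$ and $\omega(\ee)^{-1}\in L^q(\mathbb P)$.
\end{assumption}

The limit is identified by the following known result, which plays no role in Theorem~\ref{T:osc}.

\begin{theorem}[Quenched invariance principle; \cite{Biskup11} for $d=2$, \cite{BS20} for $d\ge3$]\label{T:qip}
Under Assumption~\ref{ass}, for $\mathbb P$-a.e.\ $\omega$ the $\mathbf P_0^\omega$-law of $(\frac1nX_{n^2t})_{t\ge0}$ converges to that of a Brownian motion whose covariance matrix $\Sigma^2$ is deterministic and non-degenerate.
\end{theorem}

Let $k_t$ be the centered Gaussian density on $\R^d$ with covariance $t\Sigma^2$.

\begin{theorem}[Quenched local limit theorem]\label{T:llt}
Under Assumption~\ref{ass}, for all compact $I\subset(0,\infty)$ and $K\subset\R^d$,
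\[
\lim_{n\to\infty}\sup_{x\in K}\sup_{t\in I}|n^dp^\omega_{n^2t}(0,\lfloor nx\rfloor)-k_t(x)|=0\qquad\mathbb P\text{-a.s.}
\]
\end{theorem}

This is \cite[Theorem~4]{BS22}. The passage from oscillation decay to a local limit theorem follows the scheme of Barlow and Hambly \cite{BH09}, which was carried over to moment conditions in \cite{ADS16}. We refer to the surveys \cite{Andres25,Biskup11} for the history of the subject. We do not revisit the side results of \cite{BS22}, namely the elliptic oscillation decay under weaker assumptions and the explicit exponents in the local boundedness and heat kernel estimates.

\subsection{Notation}\label{sec:notation}

\begin{itemize}
\item (Sets and norms) For real $n\ge0$ let $B(x,n):=x+([-n,n]\cap\Z)^d$ and $B(n):=B(0,n)$. For finite $S\subset\Z^d$, the set $\partial S$ consists of the points of $S$ with a neighbor outside $S$. We write $(f)_S$ for the average of $f$ over $S$, and $\|f\|_{\uL^r(S)}:=(|f|^r)_S^{1/r}$, with the maximum if $r=\infty$. Functions on bonds are averaged over the bonds $\ee\subset S$. Finally, $\osc(u,Q):=\sup_Qu-\inf_Qu$.

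\item (Discrete calculus) For $\ee=\{x,x+e_i\}$ let $\nabla f(\ee):=f(x+e_i)-f(x)$. Once a box $B=B(x_0,n)$ is fixed, we set
\[
\E(f,g):=\frac{n^2}{|B|}\sum_{\ee\subset B}\omega(\ee)\nabla f(\ee)\nabla g(\ee).
\]
Summation by parts reads
\begin{equation}\label{eq:parts}
n^2(f\Lw g)_B=-\E(f,g)\qquad\text{if $f=0$ on $\partial B$.}
\end{equation}

\item (Functions) We write $u_t=u(t,\cdot)$. A function $u$ on $I\times B$, continuous in time, is \emph{caloric} (\emph{subcaloric}) if at every point of $B\setminus\partial B$ it is $C^1$ in time and $\partial_tu-\Lw u=0$ ($\le0$). The equation is never needed on $\partial B$.

\item (Constants) The letter $c$ denotes constants in $[1,\infty)$ that depend only on $d,p,q$. Once a box $B$ is fixed, we put $\Lambda:=\Lambda(B)$, and
\[
F\lesssim G\qquad\text{means}\qquad F\le c\Lambda^c\,G.
\]
Note that $\Lambda(B(x,r))\le c(n/r)^d\Lambda$ if $r\ge1$, $r\le n$ and $B(x,r)\subset B=B(x_0,n)$.
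\end{itemize}

\section{Parabolic regularity}

\subsection{Auxiliary results}

We use the Sobolev inequality on boxes (cubes of dimension $d$) and on their faces (cubes of dimension $d-1$).

\begin{proposition}[Sobolev inequality]\label{P:sob}
Let $m\ge1$ be an integer, let $V$ be a box $B(x,m)$ or one of its $2d$ faces, and let $d'\in\{d,d-1\}$ be the dimension of $V$. If $\rho\in[2,\infty)$ and $\frac1\rho>\frac12+\frac1{2q}-\frac1{d'}$, then for all $f:V\to\R$
\begin{equation}\label{eq:sob}
\|f-(f)_V\|_{\uL^\rho(V)}\le c(d,q,\rho)\,m\,\|\omega^{-1}\|_{\uL^q(V)}^{1/2}\|\sqrt\omega\nabla f\|_{\uL^2(V)}.
\end{equation}
If $V$ is a box and $f=0$ on $\partial V$, the term $(f)_V$ may be omitted.
\end{proposition}

\begin{proof}
Let $\frac1s=\frac12+\frac1{2q}$. The classical Sobolev--Poincar\'e inequality on $[-m,m]^{d'}$, applied to the multilinear interpolation of $f$, gives $\|f-(f)_V\|_{\uL^\rho(V)}\le c(d,q,\rho)m\|\nabla f\|_{\uL^s(V)}$. If $f=0$ on $\partial V$, summing along lattice lines gives $|(f)_V|\le cm\|\nabla f\|_{\uL^1(V)}$. Now apply H\"older's inequality to $\nabla f=\omega^{-1/2}\sqrt\omega\nabla f$.
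\end{proof}

Let $p'\in[1,\infty)$ be the conjugate exponent of $p$. Condition \eqref{eq:pq} says precisely that
\begin{equation}\label{eq:rho}
\text{\eqref{eq:sob} applies on boxes with some $\rho>2$, and on faces with some $\rho>2p'$.}
\end{equation}
The second half of \eqref{eq:rho} is used only in the next lemma. The cut-off function it provides depends on $\omega$ but not on $f$.

\begin{lemma}\label{L:cutoff}
There is $\kappa=\kappa(d,p,q)\in(0,\frac12]$ such that the following holds. Let $B=B(n)$ with an integer $n\ge2$. Then there is $\eta:B\to[0,1]$, with $\eta(0)=1$ and $\eta=0$ on $\partial B$, such that
\begin{equation}\label{eq:cutoff}
|\E(\eta,f^2)|\lesssim t^\kappa\E(f,f)+t^{\kappa-1}(f^2)_B\qquad\text{for all $f:B\to\R$ and $t\in(0,1]$.}
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Choice of $\eta$.

For each of the $\lfloor n/2\rfloor$ integers $r\in[\frac n2,n-1]$, consider the shell $A_r:=\partial B(r)\cup\partial B(r+1)$. It is a union of $4d$ faces. The numbers of points and of bonds in $A_r$, and in each of these faces, are comparable to $n^{d-1}$. No point or bond lies in more than two shells. Hence, for any function $F$ on points or on bonds,
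\begin{equation}\label{eq:shells}
\frac1n\sum_r\|F\|_{\uL^s(A_r)}^s\le c\|F\|_{\uL^s(B)}^s\qquad(1\le s<\infty).
\end{equation}
By \eqref{eq:shells} and Jensen's inequality, the average of $\Lambda(A_r)$ over $r$ is at most $c\Lambda$ (for $L^\infty$-norms this is trivial). So the set $G$ of radii with $\Lambda(A_r)\le2c\Lambda$ contains at least half of all the radii, and $|G|\ge\frac n6$. We define
\[
\eta:=\frac1{|G|}\sum_{r\in G}\mathbf 1_{B(r)}.
\]

\step2 Proof of \eqref{eq:cutoff}.

For $r\in G$ set $Y_r:=\|f\|_{\uL^2(A_r)}$ and $Z_r:=Y_r+n\|\sqrt\omega\nabla f\|_{\uL^2(A_r)}$. Take $\rho>2p'$ as in \eqref{eq:rho}. Applying \eqref{eq:sob} on each face of $A_r$ gives $\|f\|_{\uL^\rho(A_r)}\lesssim Z_r$. Define $\kappa\in(0,\frac12]$ by $\frac1{2p'}=\frac{1-2\kappa}\rho+\kappa$. Interpolation between $L^\rho$ and $L^2$ yields
\[
\|f\|_{\uL^{2p'}(A_r)}\lesssim Z_r^{1-2\kappa}Y_r^{2\kappa}.
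\]
Every bond leaving $B(r)$ lies in $A_r$, and $\nabla(f^2)(\ee)=(f(x)+f(y))\nabla f(\ee)$ for $\ee=\{x,y\}$. H\"older's inequality with exponents $(2,2p,2p')$ and Young's inequality therefore give
\[
|\E(\mathbf 1_{B(r)},f^2)|\le cn\|\sqrt\omega\nabla f\|_{\uL^2(A_r)}\|\omega\|_{\uL^p(A_r)}^{1/2}\|f\|_{\uL^{2p'}(A_r)}
\lesssim Z_r^{2-2\kappa}Y_r^{2\kappa}\le t^\kappa Z_r^2+t^{\kappa-1}Y_r^2.
\]
Average over $r\in G$, and use \eqref{eq:shells} with $s=2$ together with $t^\kappa\le t^{\kappa-1}$.
\end{proof}

\subsection{A mean value inequality}

Let $B=B(n)$ with an integer $n\ge2$, and let $T$ be the first time at which $X$ is in $\partial B$. The rescaled killed heat kernel is
\[
h_t(x,y):=|B|\,\mathbf P_x^\omega[X_{n^2t}=y,\ T>n^2t],\qquad x,y\in B.
\]
It is symmetric in $x$ and $y$. For fixed $x$, the function $h_t=h_t(x,\cdot)$ is non-negative, is smooth in $t\ge0$, vanishes on $\partial B$, and solves $\partial_th_t=n^2\Lw h_t$ in $B\setminus\partial B$. By its definition and by \eqref{eq:parts},
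\begin{equation}\label{eq:h}
(h_t)_B\le1,\qquad\text{and}\qquad(g\,\partial_th_t)_B=-\E(g,h_t)\quad\text{if $g=0$ on $\partial B$.}
\end{equation}
The next lemma comes from the three choices $g=h_t$, $g=\log(1+h_t)$ and $g=\eta$.

\begin{lemma}\label{L:killed}
There are $a>0$ and $b\in(0,1)$, depending only on $d,p,q$, such that for all $\tau\in(0,1]$
\[
\max_{x,y\in B}h_\tau(x,y)\lesssim\tau^{-a}\qquad\text{and}\qquad\mathbf P_0^\omega[T\le\tau n^2]\lesssim\tau^b.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} The density bound.

Take $\rho>2$ as in the first half of \eqref{eq:rho}, and let $a:=\frac\rho{\rho-2}$. Fix $x\in B\setminus\partial B$, and put $h_t=h_t(x,\cdot)$ and $\varphi(t):=(h_t^2)_B>0$. Interpolation between $L^1$ and $L^\rho$, combined with \eqref{eq:sob} and \eqref{eq:h}, gives
\[
\varphi(t)^{1+1/a}\le\|h_t\|_{\uL^\rho(B)}^2\lesssim\E(h_t,h_t)=-\tfrac12\varphi'(t).
\]
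Thus $1\lesssim(\varphi^{-1/a})'$, so $\varphi(t)\lesssim t^{-a}$. By the semigroup property, symmetry and the Cauchy--Schwarz inequality,
\[
h_\tau(x,y)=\bigl(h_{\tau/2}(x,\cdot)\,h_{\tau/2}(y,\cdot)\bigr)_B\lesssim\tau^{-a}.
\]

\step2 The entropy.

From now on $h_t=h_t(0,\cdot)$. Set
\[
f_t:=\sqrt{1+h_t},\qquad H(t):=(\Phi(h_t))_B,\qquad\Phi(z):=\int_0^z\log(1+s)\,\mathrm ds.
\]
Since $0\le\Phi(z)\le z\log(1+z)$ and $(h_t)_B\le1$, Step~1 implies
\begin{equation}\label{eq:H}
0\le H(t)\le\log\bigl(1+\max\nolimits_Bh_t\bigr)\lesssim t^{-\kappa/2}\qquad(0<t\le1).
\end{equation}
For $\alpha,\beta>0$, the Cauchy--Schwarz inequality gives $4(\sqrt\beta-\sqrt\alpha)^2=(\int_\alpha^\beta s^{-1/2}\,\mathrm ds)^2\le(\beta-\alpha)(\log\beta-\log\alpha)$. Hence, by \eqref{eq:h},
\begin{equation}\label{eq:H'}
4\E(f_t,f_t)\le\E(\log(1+h_t),h_t)=-H'(t).
\end{equation}

\step3 The exit bound.

Let $\eta$ be as in Lemma~\ref{L:cutoff}. We have $(\eta h_0)_B=\eta(0)=1$ and $\nabla h_t=\nabla(f_t^2)$, so \eqref{eq:h} gives
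\[
\mathbf P_0^\omega[T\le\tau n^2]=1-(h_\tau)_B\le(\eta h_0)_B-(\eta h_\tau)_B=\int_0^\tau\E(\eta,f_t^2)\dt.
\]
We insert \eqref{eq:cutoff}, \eqref{eq:H'} and $(f_t^2)_B\le2$, then integrate by parts and use \eqref{eq:H}:
\[
\mathbf P_0^\omega[T\le\tau n^2]\lesssim\int_0^\tau\bigl(-t^\kappa H'(t)+t^{\kappa-1}\bigr)\dt\le\int_0^\tau t^{\kappa-1}\bigl(\kappa H(t)+1\bigr)\dt\lesssim\tau^{\kappa/2}.
\]
This is the claim with $b:=\kappa/2$.
\end{proof}

Lemma~\ref{L:killed} is used only through the following consequence.

\begin{proposition}[Mean value inequality with an error term]\label{P:mv}
Let $B=B(x_0,n)$ with an integer $n\ge2$, and let $\tau\in(0,1]$. If $v$ is subcaloric in $Q=[t_0-\tau n^2,t_0]\times B$, then
\begin{equation}\label{eq:mv}
v(t_0,x_0)\lesssim\tau^{-a}\|v_{t_0-\tau n^2}\|_{\uL^1(B)}+\tau^b\max_Q|v|.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $(t_0,x_0)=(0,0)$. By Dynkin's formula, $v(-(s\wedge T),X_{s\wedge T})$, $0\le s\le\tau n^2$, is a bounded submartingale under $\mathbf P_0^\omega$. Therefore
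\[
v(0,0)\le\bigl(h_\tau(0,\cdot)\,v_{-\tau n^2}\bigr)_B+\mathbf P_0^\omega[T\le\tau n^2]\max_Q|v|,
\]
and Lemma~\ref{L:killed} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{T:osc}}

We pass to a logarithm $w$ of the solution, with values in $[0,\lambda]$. Its spatial mean stays below $\frac34\lambda$, and at suitable times it differs from this mean by only $O(\sqrt\lambda)$ in $L^1$. For large $\lambda$, Proposition~\ref{P:mv} then keeps $w$ away from $\lambda$ pointwise.

\begin{proof}[Proof of Theorem~\ref{T:osc}]
Let $(t_0,x_0)=(0,0)$ and $B=B(n)$. We may assume $\min_{Q(n)}u=0$ and $\max_{Q(n)}u=1$. Replacing $u$ by $1-u$ if necessary, we may also assume that $u_{-n^2}\ge\frac12$ on at least half of $B$. For $\lambda\ge8$, to be chosen below, set
\[
v:=e^{-\lambda}+(1-e^{-\lambda})u,\qquad w:=-\log v\in[0,\lambda].
\]
Then $v$ is caloric, and $w$ is subcaloric because $-\log$ is convex. Since $v\ge u$, we have $(w_{-n^2})_B\le\frac12\lambda+\log2$.

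Let $m:=\lfloor n\rfloor$, $\ell:=\lfloor\frac m{4d}\rfloor\ge1$ and $B':=B(m-\ell)$. Bernoulli's inequality gives $|B'|\ge(1-\frac{d\ell}m)|B|\ge\frac34|B|$. Moreover $B'\supset B(\frac34n)$, because $m-\ell\ge(\frac78)^2n$.

\step1 Logarithmic estimate.

Let $D(t):=\frac{n^2}{|B|}\sum_{\ee\subset B'}\omega(\ee)(\nabla w_t(\ee))^2$. We claim that, if $\lambda\ge c\Lambda$ with $c$ large enough, then
\begin{equation}\label{eq:log}
(w_t)_{B'}\le\tfrac34\lambda\quad\text{for all $t\in[-n^2,0]$,}\qquad\text{and}\qquad\int_{-n^2}^0D(t)\dt\le\lambda n^2.
\end{equation}
The function $\zeta(x):=\min\{1,(m-|x|_\infty)/\ell\}$ equals $1$ on $B'$, vanishes on $\partial B$, and satisfies $\E(\zeta,\zeta)\le c\Lambda$. On a bond $\{x,y\}$ we have the discrete Picone identity, which is checked by expanding both sides:
\[
\nabla\Bigl(\frac{\zeta^2}{v}\Bigr)\nabla v=(\nabla\zeta)^2-\Biggl(\zeta(x)\sqrt{\frac{v(y)}{v(x)}}-\zeta(y)\sqrt{\frac{v(x)}{v(y)}}\Biggr)^2.
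\]
For bonds in $B'$ the last square equals $4\sinh^2(\frac12\nabla w)\ge(\nabla w)^2$. From $\partial_tw=-\Lw v/v$ and \eqref{eq:parts} we thus get
\[
n^2\frac{\mathrm d}{\mathrm dt}(\zeta^2w_t)_B=\E(\zeta^2/v_t,v_t)\le\E(\zeta,\zeta)-D(t).
\]
If $\lambda\ge16(\log2+\E(\zeta,\zeta))$, integration gives, for all $t\in[-n^2,0]$,
\[
\tfrac34(w_t)_{B'}+\frac1{n^2}\int_{-n^2}^tD(s)\,\mathrm ds\le\tfrac12\lambda+\log2+\E(\zeta,\zeta)\le\tfrac9{16}\lambda.
\]
This proves \eqref{eq:log}.

\step2 Conclusion.

Fix $(t,x)\in Q(\frac12n)$ and let $r:=\lfloor n/4\rfloor\ge2$. Then $[t-r^2,t]\times B(x,r)\subset[-n^2,0]\times B'$. Let $\delta\in(0,\frac12]$. By \eqref{eq:log} there is a time $s=t-\tau r^2$ with $\tau\in[\delta,2\delta]$ and $D(s)\le c\lambda/\delta$. Put $\bar w:=(w_s)_{B'}\in[0,\frac34\lambda]$. Inequality \eqref{eq:sob} on $B'$, with $\rho=2$, gives
\[
\|w_s-\bar w\|_{\uL^1(B(x,r))}\le c\|w_s-\bar w\|_{\uL^2(B')}\lesssim\sqrt{\lambda/\delta}.
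\]
Apply Proposition~\ref{P:mv} to $w-\bar w$ in $[s,t]\times B(x,r)$. Since $|w-\bar w|\le\lambda$ and $\Lambda(B(x,r))\le c\Lambda$, we obtain
\[
w(t,x)\le\tfrac34\lambda+C\delta^{-a-\frac12}\sqrt\lambda+C\delta^b\lambda,
\]
where $C=c\Lambda^c$ does not depend on $\delta$ or $\lambda$. Choose $\delta:=(16C)^{-1/b}$. Then choose $\lambda:=c_*\Lambda^{c_*}$, with $c_*=c_*(d,p,q)$ so large that Step~1 applies and $\sqrt\lambda\ge16C\delta^{-a-\frac12}$. It follows that $w(t,x)\le\frac78\lambda\le\lambda-1$, and so
\[
u(t,x)\ge v(t,x)-e^{-\lambda}\ge(e-1)e^{-\lambda}\ge e^{-\lambda}.
\]
Hence $\osc(u,Q(\frac12n))\le1-e^{-\lambda}$.
\end{proof}

\section{Local limit theorem}

\subsection{Boundedness and continuity of the heat kernel}

To apply Theorem~\ref{T:osc} to the heat kernel we need an upper bound for it. Because the constant in \eqref{eq:mv} is polynomial in $\Lambda$, the error term can be absorbed by the familiar device of maximizing a weighted supremum.

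\begin{proposition}[Local boundedness]\label{P:bound}
Let $B=B(x_0,n)$ with $n\ge1$, and let $u\ge0$ be subcaloric in $Q(n)=[t_0-n^2,t_0]\times B$. Then
\[
\max_{Q(n/2)}u\lesssim U:=\max_{t\in[t_0-n^2,t_0]}\|u_t\|_{\uL^1(B)}.
\]
\end{proposition}

\begin{proof}
Let $(t_0,x_0)=(0,0)$ and $\psi(t,x):=1-\frac1n\max\{|x|_\infty,|t|^{1/2}\}$. For $\gamma=\gamma(d,p,q)\ge d$, fixed below, let $z=(t,x)$ maximize $\psi^\gamma u$ over $Q(n)$, and put $\sigma:=\psi(z)\in[0,1]$. Since $\psi\ge\frac12$ on $Q(\frac12n)$, it suffices to show $\sigma^\gamma u(z)\lesssim U$.

If $\sigma n<4$, then $\sigma^\gamma u(z)\le\sigma^d|B|U\le12^dU$. Otherwise let $r:=\lfloor\sigma n/2\rfloor\ge\max\{2,\sigma n/4\}$. On $[t-r^2,t]\times B(x,r)$ we have $\psi\ge\sigma/2$, so this cylinder lies in $Q(n)$ and $u\le2^\gamma u(z)$ on it. Also $\Lambda(B(x,r))\le c\sigma^{-d}\Lambda$ and $\|u_s\|_{\uL^1(B(x,r))}\le c\sigma^{-d}U$ for all $s$. Proposition~\ref{P:mv} gives
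\[
u(z)\le c_1(\Lambda/\sigma)^{c_1}\bigl(\tau^{-a}U+2^\gamma\tau^bu(z)\bigr)\qquad\text{for all $\tau\in(0,1]$,}
\]
where $c_1=c_1(d,p,q)\ge d$ does not depend on $\gamma$. We take $\gamma:=c_1(1+\frac ab)$ and define $\tau$ by $\tau^{-b}=2^{\gamma+1}c_1(\Lambda/\sigma)^{c_1}$. The second term on the right then equals $\frac12u(z)$, and absorbing it leaves $u(z)\le c(\Lambda/\sigma)^\gamma U$.
\end{proof}

Write $k^{(n)}_t(x):=n^dp^\omega_{n^2t}(0,\lfloor nx\rfloor)$. For $x\in\R^d$ and $0<\delta<\sqrt t$ let
\[
W_\delta(t,x):=(t-\delta^2,t+\delta^2)\times\bigl(x+(-\delta,\delta)^d\bigr).
\]

\begin{proposition}\label{P:equi}
Let $\omega\in\Omega$ and $M<\infty$ satisfy
\begin{equation}\label{eq:erg}
\limsup_{n\to\infty}\Lambda(B(\lfloor nx\rfloor,rn))<M\qquad\text{for all $x\in\R^d$ and $r>0$.}
\end{equation}
Then $\lim_{\delta\downarrow0}\limsup_{n\to\infty}\osc(k^{(n)},W_\delta(t,x))=0$ for all $t>0$ and $x\in\R^d$.
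\end{proposition}

\begin{proof}
The function $u_s(y):=n^dp_s^\omega(0,y)$ is non-negative, is caloric for $s>0$, and has total mass at most $n^d$. Fix $j\ge1$, and set $r_i:=2^{-i}\sqrt t$, $\delta:=r_{j+1}$ and
\[
Q_i:=[n^2(t+\delta^2-r_i^2),\,n^2(t+\delta^2)]\times B(\lfloor nx\rfloor,r_in),\qquad0\le i\le j.
\]
Let $n$ be so large that $\delta n\ge2d$ and $\Lambda\le M$ on these $j+1$ boxes. Then $(n^2s,\lfloor ny\rfloor)\in Q_j$ for all $(s,y)\in W_\delta(t,x)$. Apply Theorem~\ref{T:osc} in $Q_1,\dots,Q_{j-1}$ and Proposition~\ref{P:bound} in $Q_0$. With $\theta:=1-\exp(-cM^c)<1$, this gives
\[
\osc(k^{(n)},W_\delta(t,x))\le\osc(u,Q_j)\le\theta^{j-1}\max_{Q_1}u\le\theta^{j-1}cM^ct^{-d/2}.
\]
Let $n\to\infty$ and then $j\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:llt}}

\begin{proof}[Proof of Theorem~\ref{T:llt}]
\textbf{Step 1.} There is $M<\infty$ such that \eqref{eq:erg} holds $\mathbb P$-a.s.

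By the spatial ergodic theorem \cite[Chapter~6]{Krengel}, the averages of an integrable stationary ergodic field over $B(mz,m)$ converge a.s.\ to its mean as $m\to\infty$, for every $z\in\Z^d$. We apply this to $y\mapsto\sum_{\ee\ni y}\omega(\ee)^p$ and $y\mapsto\sum_{\ee\ni y}\omega(\ee)^{-q}$; for an infinite exponent the corresponding norm is bounded by assumption. Given $x$ and $r$, let $m=\lceil rn\rceil$. The box $B(\lfloor nx\rfloor,rn)$ is covered by at most $3^d$ boxes $B(mz,m)$, with $z$ in a finite set that does not depend on $n$. This gives \eqref{eq:erg}, with $M$ independent of $x$ and $r$.

\step2 Conclusion.

Fix $\omega$ for which \eqref{eq:erg} and the conclusion of Theorem~\ref{T:qip} hold, and fix $(t,x)\in I\times K$. If $\xi$ is uniform on $[0,1)^d$ and independent of $X$, then $k_t^{(n)}$ is the density of $\frac1n(X_{n^2t}+\xi)$. By Theorem~\ref{T:qip}, the average of $k_t^{(n)}-k_t$ over $x+(-\delta,\delta)^d$ therefore tends to $0$. Consequently
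\[
\limsup_{n\to\infty}\sup_{W_\delta(t,x)}|k^{(n)}-k|\le\limsup_{n\to\infty}\osc(k^{(n)},W_\delta(t,x))+\osc(k,W_\delta(t,x)).
\]
Given $\varepsilon>0$, Proposition~\ref{P:equi} and the continuity of $k$ make the right-hand side smaller than $\varepsilon$ for some $\delta=\delta(t,x)>0$. Finitely many of the open sets $W_{\delta(t,x)}(t,x)$ cover $I\times K$, and the theorem follows.
\end{proof}

\begin{remark}
Quoting Theorem~\ref{T:qip} does not force an iteration back into the argument. Its proof in \cite{BS20} uses regularity theory only through an $L^1$--$L^\infty$ estimate for harmonic functions $u$, which upgrades the sublinearity of the corrector from $L^1$ to $L^\infty$. Under \eqref{eq:pq}, Proposition~\ref{P:bound} applied to the time-independent subcaloric function $|u|$ gives $\max_{B(x,n)}|u|\le c\Lambda(B(x,2n))^c\|u\|_{\uL^1(B(x,2n))}$, which serves the same purpose.
\end{remark}

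\end{document}
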